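\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem*{Que*}{Question}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\MQ}{M_{\Q}}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\CAlg}{CAlg}
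\DeclareMathOperator{\NSep}{NSep}
\DeclareMathOperator{\FEt}{FEt}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\thick}{thick}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\setlength{\parindent}{0cm}
\setlength{\parskip}{0.8ex}

\title{Separable commutative algebras in motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a field $k$ of characteristic zero, we study the separable commutative algebras in the category of compact motivic spectra over $k$. We prove that passing to the rational motive is fully faithful on those which admit multiplicative norms. It follows that a separable commutative algebra is standard, i.e.\ comes from a finite \'etale $k$-scheme, if and only if it admits norms and its rational motive is an Artin motive. This classifies the separable algebras with norms whose rational motives are built from Tate motives, elliptic curves or CM abelian varieties. In general it reduces the classification to the rational conjectures of Hodge and Kimura--O'Sullivan. We also prove a motivic version of Minkowski's theorem: a faithful Galois extension of the motivic sphere with pure rational motive is rationally split, and it is split as soon as it admits norms.
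\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Balmer \cite{Bal11}, separable commutative algebras have served as the \'etale extensions of tensor-triangular geometry. Most tt-categories come with an evident supply of such algebras, and the basic problem is to decide whether there are any others. For finite spectra there are none besides the products of copies of the sphere \cite{NP24}. This sharpens Rognes' theorem that the sphere spectrum is separably closed \cite{Rog08}, and it rests on Minkowski's theorem. For stable module categories the problem was posed by Balmer \cite{Bal15}, see also \cite{BC18}.

Naumann, Pol and Ramzi \cite{NPR24} treated the problem for compact genuine $G$-spectra. They proved that every separable commutative algebra comes from a finite $G$-set when $G$ is a $p$-group. For solvable $G$ they showed that this can fail, but that it remains true for algebras which admit multiplicative norms. The Galois covers were subsequently determined in \cite{NPR26}.

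In this paper we take up the problem in motivic homotopy theory. Fix a field $k$ of characteristic zero. For a finite \'etale $k$-scheme $X$, the dual $\unit^X$ of $\Sigma^\infty X_+$ is a separable commutative algebra, and so we have a functor
\[
\unit^{(-)}\colon \FEt_k^{\op}\longrightarrow \CAlg^{\sep}(\SH(k)^\omega).
\]
We call the algebras in its essential image \emph{standard}.

\begin{Que*}
Is every separable commutative algebra in $\SH(k)^\omega$ standard?
\end{Que*}

Galois extensions of motivic ring spectra were introduced in \cite{BHKMS}, but we know of no classification result over the motivic sphere. The methods which work for spectra and $G$-spectra do not apply, because $\SH(k)$ is far from being generated by its standard algebras. Indeed, a separable algebra is split by finding idempotents in it, and here this means constructing algebraic cycles.

With rational coefficients the question is a form of the expected connectedness of the motivic Galois group of $\bar k$, and a positive answer follows from familiar conjectures. Those conjectures say nothing about the integral question. The integral Hodge conjecture is false \cite{AH62}, and rational motives do not see torsion spectra at all.

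Our main result shows that, in the presence of norms, the integral question adds nothing to the rational one. We use the normed motivic spectra of Bachmann--Hoyois \cite{BH21}, and write
\[
\NSep(k)\subseteq \CAlg^{\sep}(\SH(k)^\omega)
\]
for the full subcategory of algebras which admit a normed structure. It contains the standard algebras.

\begin{Thm*}[\ref{thm-ff}, \ref{thm-standard}]
The rational motive functor
\[
\MQ\colon \NSep(k)\longrightarrow \CAlg^{\sep}(\DM(k;\Q)^\omega)
\]
is fully faithful. A separable commutative algebra in $\SH(k)^\omega$ is standard if and only if it admits norms and its rational motive is an Artin motive.
\end{Thm*}

The theorem is unconditional, and it makes no assumption of cellularity, effectivity or finite degree. It says in particular that every rational idempotent is integral, and that a torsion separable algebra with norms is zero. From it we deduce the following classification.

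\begin{Thm*}[\ref{thm-classification}]
Let $k\subseteq\bbC$. Let $\cat V$ be a class of smooth projective complex varieties, closed under finite products, whose members satisfy the rational Hodge conjecture and have finite-dimensional rational motives. Then every $A\in\NSep(k)$ whose rational motive over $\bbC$ is built from $\cat V$ is standard.
\end{Thm*}

This applies when the rational motive is geometrically mixed Tate, or is built from elliptic curves. By \cite{OAI26} it also applies when it is built from CM abelian varieties. If the conjectures of Hodge and Kimura--O'Sullivan hold, then $\FEt_k^{\op}\simeq\NSep(k)$ for every $k$.

For Galois extensions no case of the Hodge conjecture is needed, because the integral structure produces the required cycles.

\begin{Thm*}[\ref{thm-galois}]
Let $G$ be a finite group and $A$ a faithful $G$-Galois extension of the motivic sphere over $k$. Suppose that $\MQ A$ is a Chow motive, which is automatic if it is built from curves and abelian varieties. Then $\MQ A$ is split. The extension $A$ itself is split if and only if it admits norms.
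\end{Thm*}

We do not answer the Question in full. We cannot remove the hypothesis on norms, nor the hypotheses on the rational motive in the last two theorems.

The main step in the proof is Theorem \ref{thm-frobenius}. It says that for $A\in\NSep(k)$ the $p$-th power map is bijective on the mod $p$ motivic cohomology of $A$ in bidegree $(0,0)$. To prove it we invert the Euler class on $B\mu_p$. The diagonal then becomes an isomorphism from any compact motivic spectrum to its norm, and the norm map of $A$ becomes an endomorphism of $A$. Separability forces this endomorphism to be constant along $B\mu_p$, and then to be invertible.

This construction is modelled on the Tate-valued Frobenius of Nikolaus--Scholze \cite{NS18} and on the role of the operation $P^0$ in the work of Mandell \cite{Man01}. It relies on Voevodsky's power operations \cite{Voe03}, which were extended to normed spectra in \cite{BH21,BEH22}. The use of norms to descend a splitting is taken from \cite{NPR24}. The Euler characteristic argument for Galois extensions resembles Serre's proof that unirational varieties are simply connected \cite{Ser59}.

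\subsection*{Notations}
\begin{enumerate}
\item Throughout, $k$ is a field of characteristic zero with algebraic closure $\bar k$. Base change is indicated by a subscript.
\item $\SH(k)^\omega$ is the $\infty$-category of compact motivic spectra. These are exactly the dualizable ones \cite{Rio05}. We put $T=\mathbb A^1/\mathbb G_m$.
\item $\DM(k)$ and $\DM(k;\Q)$ are the $\infty$-categories of modules over $H\Z$ and $H\Q$ in $\SH(k)$. They agree with Voevodsky's motives \cite{RO08}. We put $MY=H\Z\otimes Y$ and $\MQ Y=H\Q\otimes Y$, and we write $\{m\}$ for the twist $(m)[2m]$.
\item In any symmetric monoidal category we put $\pi_0Y=[\unit,Y]$, and in the stable case $\pi_iY=[\Sigma^i\unit,Y]$. For a commutative algebra $A$ we let $\Idem(A)$ be the set of idempotents of the ring $\pi_0A$.
\item A commutative algebra is \emph{split} if it is equivalent to $\unit^S$ for a finite set $S$.
\end{enumerate}

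\section{Preliminaries}

In this section we collect the facts about separable algebras and about norms that will be used later.

A separable commutative algebra in the homotopy category of a stable symmetric monoidal $\infty$-category lifts uniquely to an $\mathbb E_\infty$-algebra, and so does every algebra map out of it \cite[Theorem B]{Ram23}. We may therefore work in homotopy categories. We will use the following form of Minkowski's theorem.

\begin{Thm}[{\cite[Proposition 10.5, Corollary 10.6]{NP24}}]\label{thm-sphere}
Every separable commutative algebra in $\Sp^\omega$ is split.
\end{Thm}

Let $\cat C$ be an additive symmetric monoidal category, and let $A$ be a dualizable separable commutative algebra in $\cat C$ with multiplication $m$. We write morphisms in terms of elements. The separability idempotent $e\in\pi_0(A\otimes A)$ satisfies $m(e)=1$ and $(x\otimes1)e=(1\otimes x)e$. Let $\tr\colon A\to\unit$ be the trace of multiplication.

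The element $(\tr\otimes1)(e)$ is the dimension of the $A$-module $e\cdot(A\otimes A)\cong A$, so it equals $1$. Hence
\[
(\tr\otimes1)\big((x\otimes1)e\big)=x.
\]
In other words, $\tr\circ m$ and $e$ exhibit $A$ as its own dual.

\begin{Lem}\label{lem-graph}
Let $A'$ be a commutative algebra in $\cat C$. The map $\psi\mapsto(1\otimes\psi)(e)$ is a bijection $\cat C(A,A')\to\pi_0(A\otimes A')$. It identifies the algebra maps with the idempotents $g$ such that
\[
g_{13}\,g_{23}=e_{12}\,g_{13}\ \text{ in }\pi_0(A\otimes A\otimes A')
\qquad\text{and}\qquad
(\tr\otimes1)(g)=1\ \text{ in }\pi_0A'.
\]
If $g$ satisfies the first equation, then $(\tr\otimes1)(g)$ is an idempotent.
\end{Lem}

\begin{proof}
By self-duality the map is a bijection, with inverse given by $\psi(x)=(\tr\otimes1)((x\otimes1)g)$. Under the analogous bijection for $A\otimes A$, the map $x\otimes y\mapsto\psi(x)\psi(y)$ corresponds to $g_{13}g_{23}$, and the map $x\otimes y\mapsto\psi(xy)$ corresponds to $e_{12}g_{13}$. So the first equation says that $\psi$ is multiplicative. We also have $(\tr\otimes1)(g)=\psi(1)$. Finally, if $\psi$ is an algebra map then $g$ is idempotent, because $e$ is.
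\end{proof}

\begin{Cor}\label{cor-ff}
Let $F\colon\cat C\to\cat C'$ be an additive symmetric monoidal functor. Let $\cat S$ be a class of dualizable separable commutative algebras in $\cat C$ which is closed under tensor products. If $\Idem(A)\to\Idem(FA)$ is bijective for all $A\in\cat S$, then $F$ is bijective on algebra maps between members of $\cat S$.
\end{Cor}

\begin{proof}
Lemma \ref{lem-graph} describes the algebra maps as idempotents subject to two equations between idempotents.
\end{proof}

\begin{Lem}\label{lem-automorphism}
Let $\phi\colon A\to A$ be an algebra map which fixes every element of $\Idem(A)$ and satisfies $(\phi\otimes\phi)(e)=e$. Then $\phi$ is invertible.
\end{Lem}

\begin{proof}
Let $\phi^!\colon A\to A$ be the adjoint of $\phi$ for the trace form, and put $\delta=\phi^!(1)$. The endomorphism $\phi\phi^!$ corresponds to $(\phi\otimes\phi)(e)$ under Lemma \ref{lem-graph}, so $\phi\phi^!=\id$. In particular $\phi(\delta)=1$. From
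\[
\tr(\phi^!\phi(x)\cdot y)=\tr(\phi(xy))=\tr(\delta xy)
\]
we see that $\phi^!\phi$ is multiplication by $\delta$. Hence $\delta^2=\phi^!\phi(\delta)=\delta$. By assumption $\delta=\phi(\delta)=1$, and so $\phi^!\phi=\id$.
\end{proof}

\begin{Rem}\label{rem-norms}
We recall the following from \cite[Sections 3, 4, 7 and 14]{BH21}. A finite \'etale map $f\colon U\to B$ has a symmetric monoidal norm functor $f_\otimes\colon\SH(U)\to\SH(B)$. It commutes with base change, and for a fold map it is the tensor product. It stabilizes a functor on pointed motivic spaces which preserves sifted colimits. The latter sends $X_+$ to $(R_fX)_+$ for $X$ smooth and quasi-projective, where $R_f$ is Weil restriction. It sends the Thom space of a vector bundle $V$ to that of $R_fV$.

A normed spectrum $A$ over $k$ has algebra maps
\[
\mu_f\colon f_\otimes A_U\to A_B
\]
for all finite \'etale maps $f$ between smooth $k$-schemes. They are compatible with base change, and for a fold map $\mu_f$ is the multiplication. We say that a commutative algebra \emph{admits norms} if it underlies a normed spectrum. This property is preserved by tensor products and by finite extensions of $k$. The algebras $H\F_p$ and $\unit^X$ have it.
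\end{Rem}

\begin{Rem}\label{rem-continuity}
We will use two standard properties without further comment.
\begin{itemize}
\item[(a)] The categories of compact objects in $\SH(-)$, $\DM(-)$ and $\DM(-;\Q)$ commute with filtered colimits of regular $\Q$-algebras. So finitely many compact objects, maps and equations between maps always descend to a finite stage.
\item[(b)] For a finite extension $K/k$, restriction followed by transfer on morphisms in $\DM$ is multiplication by $[K:k]$. If $K/k$ is Galois, then the morphisms in $\DM(k;\Q)$ are the Galois-invariant morphisms over $K$.
\end{itemize}
\end{Rem}

\section{The Tate category and the diagonal}

In this section we fix a prime $p$ and assume that $k$ contains the $p$-th roots of unity. We construct a category in which every compact motivic spectrum is isomorphic to its norm.

\begin{Not}
For $n\geq1$ put $U_n=\mathbb A^n\smallsetminus0$ and $B_n=U_n/\mu_p$, and let $f_n\colon U_n\to B_n$ be the quotient map. It is finite \'etale of degree $p$, and $f_{n+1}$ restricts to $f_n$ over $B_n\subseteq B_{n+1}$. The image of $1\in U_1$ is a rational point $b$ of each $B_n$, over which $f_n$ is a fold map.

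Let $u\in H^{1,1}(B_n;\F_p)$ be the class of the torsor $f_n$. Let $t\in H^{2,1}(B_n;\F_p)$ be the first Chern class of the associated line bundle $L$. Both classes restrict to zero at $b$.
\end{Not}

\begin{Cons}\label{con-tate}
Let $\cat D_n$ be the homotopy category of $H\F_p$-modules in $\SH(B_n)$, and let $\cat D$ be the limit of these $1$-categories under restriction. Thus a morphism in $\cat D$ is a compatible sequence of homotopy classes.

The \emph{Tate category} $\cat T$ is obtained from $\cat D$ by inverting $t\colon\unit\to\unit\{1\}$. It has the same objects as $\cat D$, and
\[
\cat T(X,X')=\operatorname{colim}_m\cat D(X,X'\{m\}),
\]
where the colimit is taken along multiplication by $t$. The symmetry of $\unit\{1\}\otimes\unit\{1\}$ is the identity. Therefore $\cat T$ is an additive symmetric monoidal category and $\cat D\to\cat T$ is symmetric monoidal.
\end{Cons}

\begin{Cons}\label{con-functors}
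Let $\cat M$ be the category whose objects are the compact motivic spectra over $k$, with
\[
\cat M(Y,Y')=[Y,H\F_p\otimes Y'].
\]
It is a full symmetric monoidal subcategory of the homotopy category of $H\F_p$-modules. We define two symmetric monoidal functors $c,N\colon\cat M\to\cat D$. On objects they are
\[
cY=(H\F_p\otimes Y_{B_n})_n
\qquad\text{and}\qquad
NY=(H\F_p\otimes f_{n\otimes}Y_{U_n})_n.
\]
On morphisms $c$ is given by pullback. The functor $N$ sends $x\colon Y\to H\F_p\otimes Y'$ to the linear extension of
\[
f_{n\otimes}Y_{U_n}\xrightarrow{f_{n\otimes}x}f_{n\otimes}H\F_p\otimes f_{n\otimes}Y'_{U_n}\xrightarrow{\mu_{f_n}\otimes1}H\F_p\otimes f_{n\otimes}Y'_{U_n}.
\]
This is functorial and monoidal because $\mu_{f_n}$ is an algebra map. At the point $b$ we have $b^*c(x)=x$ and $b^*N(x)=x^{\otimes p}$.
\end{Cons}

\begin{Lem}\label{lem-laurent}
Let $Y,Y'$ be compact, and put $E^{r,s}=[Y,\Sigma^{r,s}H\F_p\otimes Y']$. There is an integer $d$ such that $E^{r,s}=0$ whenever $s<-d$ or $r-2s>d$. Moreover
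\[
\cat T(cY,cY')=\bigoplus_{i\in\Z}E^{-2i,-i}\,t^i\ \oplus\ \bigoplus_{i\in\Z}E^{-2i-1,-i-1}\,ut^i,
\]
and $\cat D(cY,cY')$ is the sum of the terms with $i\geq0$.
\end{Lem}

\begin{proof}
The groups $E^{*,*}$ are the mod $p$ motivic cohomology of the compact spectrum $W=Y\otimes Y'^\vee$. For a smooth scheme $X$ we have $H^{r,s}(X;\F_p)=0$ if $s<0$ or $r>2s$. The first claim follows by a thick subcategory argument.

The scheme $B_n$ is the complement of the zero section in the line bundle $\mathcal O(-p)$ on $\mathbb P^{n-1}$, whose Euler class vanishes mod $p$. So the cohomology of $W\otimes B_{n+}$ is the direct sum of the groups $E^{*,*}t^i$ and $E^{*,*}ut^i$ for $0\leq i<n$, see \cite[Section 6]{Voe03}. We now take the limit over $n$ and invert $t$. By the first claim, the terms with $i$ large vanish in any fixed bidegree.
\end{proof}

\begin{Def}
The \emph{constant term} of a morphism $cY\to cY'$ in $\cat T$ is its component in $E^{0,0}t^0=\cat M(Y,Y')$. The morphism is \emph{constant} if it lies in the image of $c$.
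\end{Def}

By Lemma \ref{lem-laurent} the functor $c\colon\cat M\to\cat T$ is faithful. Taking the constant term commutes with composing and tensoring with constant morphisms. For a morphism which comes from $\cat D$, the constant term is its restriction to $b$.

\begin{Lem}\label{lem-constant}
Let $A$ be a commutative algebra in $\cat M$. Then every idempotent of the commutative ring $\Lambda=\cat T(\unit,cA)$ is constant.
\end{Lem}

\begin{proof}
We use Lemma \ref{lem-laurent} with $Y=\unit$ and $Y'=A$. If $y\in E^{-2i-1,-i-1}$, then $y^j$ lies in a group $E^{r,s}$ with $r-2s=j$, so $y$ is nilpotent. If $y\in E^{-2i,-i}$ with $i>0$, then $y$ has negative weight and is again nilpotent.

Hence the subring $\Lambda'=\bigoplus_{i\leq0}E^{-2i,-i}t^i$ surjects onto $\Lambda$ modulo its nilradical. Idempotents lift uniquely along nil ideals, so all idempotents of $\Lambda$ lie in $\Lambda'$. This is an $\mathbb N$-graded commutative ring, and the idempotents of such a ring have degree zero.
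\end{proof}

\begin{Cons}\label{con-diagonal}
For a smooth quasi-projective $k$-scheme $X$, the unit of the adjunction between pullback and Weil restriction is a map $X\times B_n\to R_{f_n}(X\times U_n)$. Extending by sifted colimits gives a symmetric monoidal natural transformation
\[
d_Z\colon Z_{B_n}\longrightarrow f_{n\otimes}Z_{U_n}
\]
of functors of a pointed motivic space $Z$. It is compatible with varying $n$, and at $b$ it is the diagonal $Z\to Z^{\wedge p}$.

For $Z=T$ it is the map of Thom spaces induced by the inclusion of the trivial summand in $R_{f_n}\mathbb A^1\cong\bigoplus_{i=0}^{p-1}L^{\otimes i}$. Under the Thom isomorphism, the induced map $d_T\colon cT\to NT$ is therefore multiplication by the Euler class
\begin{equation}\label{eq-euler}
(p-1)!\,t^{p-1}=-t^{p-1}.
\end{equation}
\end{Cons}

\begin{Prop}\label{prop-diagonal}
There is a symmetric monoidal natural isomorphism $\Delta\colon c\to N$ of functors $\Ho(\SH(k)^\omega)\to\cat T$ such that $\Delta_{\Sigma^\infty Z}=d_Z$ for every compact pointed motivic space $Z$.
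\end{Prop}

\begin{proof}
The $\infty$-category $\SH(k)^\omega$ is the idempotent completion of the symmetric monoidal $\infty$-category obtained from compact pointed motivic spaces by formally inverting $T$, see \cite[Section 2]{Rob15} and \cite[proof of Lemma 4.1]{BH21}.

The assignment $Z\mapsto(d_Z\colon cZ\to NZ)$ is a symmetric monoidal functor to the arrow category of the idempotent completion of $\cat T$. By \eqref{eq-euler} it sends $T$ to an isomorphism between invertible objects, which is an invertible object of the arrow category. It therefore extends to $\SH(k)^\omega$. By uniqueness of such extensions, the source and target of the extension are $c$ and $N$.

Finally, a monoidal natural transformation between symmetric monoidal functors is invertible on dualizable objects.
\end{proof}

The isomorphism $\Delta$ is not natural with respect to the morphisms of $\cat M$. Its failure to be natural is measured by the total Steenrod operation
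\[
\St(x)=\Delta_{Y'}^{-1}\circ N(x)\circ\Delta_Y\ \in\ \cat T(cY,cY'),
\qquad x\in\cat M(Y,Y').
\]
The next result is a form of Voevodsky's identity $P^0=\id$.

\begin{Prop}\label{prop-P0}
The constant term of $\St(x)$ is $x$.
\end{Prop}

\begin{proof}
By Proposition \ref{prop-diagonal}, the operation $\St$ preserves compositions and tensor products, and it agrees with $c$ on the morphisms coming from $\SH(k)$. So the class of morphisms $x$ for which the claim holds is closed under composing and tensoring with morphisms from $\SH(k)$.

Using the duality data of $Y'$ we reduce to the case $Y'=\unit$. Every compact spectrum is a retract of $T^{-m}\otimes\Sigma^\infty Z$ for some compact pointed space $Z$ and some $m\geq1$. We may therefore assume that
\[
x\in\cat M(\Sigma^\infty Z,T^m)=\widetilde H^{2m,m}(Z;\F_p).
\]

By the Thom isomorphism, $N(x)\circ d_Z$ is a compatible family of classes in $\widetilde H^{2mp,mp}(Z\wedge B_{n+};\F_p)$. By \eqref{eq-euler}, the constant term of $\St(x)$ is $(-1)^m$ times the coefficient of $t^{m(p-1)}$ in these classes, for $n$ large.

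This recipe makes sense for all pointed motivic spaces $Z$. It defines a natural operation on $\widetilde H^{2m,m}(-;\F_p)$, that is, an element of $\widetilde H^{2m,m}(K(\F_p(m),2m);\F_p)$. By \cite[Proposition 3.7]{Voe03} this group is $\F_p$, generated by the identity. So the operation is multiplication by a scalar. The scalar is $1$, because the claim holds for the identity of $T^m$.
\end{proof}

\section{The Frobenius of a separable algebra}

We now prove the key result of the paper.

\begin{Thm}\label{thm-frobenius}
Let $p$ be a prime, suppose that $k$ contains the $p$-th roots of unity, and let $A\in\NSep(k)$. Then there is an automorphism $\phi$ of the $H\F_p$-algebra $H\F_p\otimes A$ such that
\[
\phi\circ x=x^p
\]
for every compact pointed motivic space $Z$ and every $x\in[\Sigma^\infty Z,H\F_p\otimes A]$.
\end{Thm}

\begin{proof}
Choose a normed structure on $A$. The maps $\mu_{f_n}$ define an algebra map $\mu\colon NA\to cA$ in $\cat D$, whose restriction to $b$ is the $p$-fold multiplication. Since $\Delta$ is natural and monoidal, $\Delta_A$ is also an algebra map. We obtain an algebra endomorphism
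\[
\varphi=\mu\circ\Delta_A\colon cA\to cA
\]
in $\cat T$.

We first show that $\varphi$ is constant. The algebra $cA$ is dualizable and separable, and its duality data are constant. By Lemma \ref{lem-graph}, the element $(1\otimes\varphi)(e)$ is an idempotent of $\cat T(\unit,c(A\otimes A))$. It is constant by Lemma \ref{lem-constant}. Hence $\varphi=c(\phi)$ for a morphism $\phi$ of $\cat M$. As $c$ is faithful, $\phi$ is an algebra map.

Next let $x\in\cat M(\Sigma^\infty Z,A)$. In $\cat T$ we have
\[
\mu\circ N(x)\circ d_Z=\varphi\circ\St(x).
\]
The left hand side comes from $\cat D$. Its constant term is therefore its restriction to $b$, which is $x^p$. The constant term of the right hand side is $\phi\circ x$ by Proposition \ref{prop-P0}. This proves the formula.

The last paragraph applies equally to $A\otimes A$ with the map $\mu\otimes\mu$, for which the associated endomorphism is $\phi\otimes\phi$. Taking $Z=S^0$, we see that $\phi$ and $\phi\otimes\phi$ fix all idempotents. In particular $(\phi\otimes\phi)(e)=e$. So $\phi$ is invertible by Lemma \ref{lem-automorphism}.
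\end{proof}

From now on $k$ is again an arbitrary field of characteristic zero.

\begin{Cor}\label{cor-reduced}
Let $A\in\NSep(k)$ and put $R=\pi_0(MA)$. Then:
\begin{itemize}
\item[(a)] the ring $R$ is torsion free;
\item[(b)] the ring $R/p$ is reduced for every prime $p$;
\item[(c)] the map $\Idem(MA)\to\Idem(\MQ A)$ is bijective.
\end{itemize}
\end{Cor}

\begin{proof}
For each prime $p$ there is an exact sequence
\[
\pi_1(H\F_p\otimes A)\longrightarrow R\xrightarrow{\ p\ }R\longrightarrow\pi_0(H\F_p\otimes A).
\]
For (a) and (b) it suffices to show that the first group vanishes and that the last ring is reduced. Both inject into the corresponding groups over $k(\mu_p)$, because this extension has degree prime to $p$. So we may apply Theorem \ref{thm-frobenius}.

For $Z=S^0$ the theorem shows that $x\mapsto x^p$ is injective on $\pi_0(H\F_p\otimes A)$, so this ring is reduced. For $Z=S^1$ the diagonal $Z\to Z^{\wedge p}$ is null. Hence the automorphism $\phi$ acts as zero on $\pi_1(H\F_p\otimes A)$, and this group vanishes.

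For (c), note that $\pi_0(\MQ A)=R\otimes\Q$ contains $R$ by (a). Let $\epsilon\in R\otimes\Q$ be an idempotent, and let $n\geq1$ be minimal such that $y=n\epsilon$ lies in $R$. If a prime $p$ divides $n$, then $y^2=ny\in pR$. By (b) we get $y\in pR$, which contradicts minimality. Hence $n=1$.
\end{proof}

\section{Lifting idempotents to motivic spectra}

In this section we pass from integral motives to motivic spectra. We begin by recalling the two results that we need. We write $f_nY\to Y$ for the $n$-effective cover of $Y$.

\begin{Thm}[{Levine \cite[Theorem 4]{Lev13}}]\label{thm-levine}
Suppose that $k$ has finite cohomological dimension, and let $Y\in\SH(k)^\omega$. For all integers $i$ and $m$, the map $\pi_i(f_nY)\to\pi_i(f_mY)$ is zero for $n$ sufficiently large.
\end{Thm}

For a real closure $r$ of $k$ there is a symmetric monoidal real realization
\[
\operatorname{Re}_r\colon\SH(k)\to\SH(r)[\rho^{-1}]\simeq\Sp,
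\]
see \cite[Theorem 35]{Bac18b}. The real motives of \cite{Bac18a} factor through these functors.

\begin{Thm}[{Bachmann \cite[Conservativity Theorem II]{Bac18a}}]\label{thm-bachmann}
Suppose that $k$ is finitely generated over $\Q$, and let $Y\in\SH(k)^\omega$. If $MY=0$ and $\operatorname{Re}_rY=0$ for all real closures $r$ of $k$, then $Y=0$.
\end{Thm}

\begin{Lem}\label{lem-injective}
For $A\in\CAlg^{\sep}(\SH(k)^\omega)$, the map $\Idem(A)\to\Idem(MA)$ is injective.
\end{Lem}

\begin{proof}
If $\epsilon$ and $\epsilon'$ have the same image, then the idempotents $\epsilon(1-\epsilon')$ and $\epsilon'(1-\epsilon)$ map to zero. Passing to the corresponding factors of $A$, it suffices to show that $MA=0$ implies $A=0$.

We may assume that $k$ is finitely generated. Let $r$ be a real closure of $k$. By Theorem \ref{thm-sphere} we have $\operatorname{Re}_rA\simeq\mathbb S^S$ for a finite set $S$. Hence $(\operatorname{Re}_rH\Z)^S\simeq\operatorname{Re}_r(MA)=0$. Now $\operatorname{Re}_rH\Z\neq0$, because $\rho=\{-1\}$ is not nilpotent in the Milnor $K$-theory of $r$. So $S$ is empty, and we conclude by Theorem \ref{thm-bachmann}.
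\end{proof}

\begin{Lem}\label{lem-surjective}
Suppose that $k$ is algebraically closed, and let $A\in\CAlg(\SH(k)^\omega)$. Then $\Idem(A)\to\Idem(MA)$ is surjective.
\end{Lem}

\begin{proof}
The slice filtration of the sphere is multiplicative \cite[Section 13]{BH21}, and its zeroth slice is $H\Z$ \cite{Voe04}. So $F^n=A\otimes f_n\unit$, for $n\geq0$, is a filtered commutative algebra with $F^0=A$ and $F^0/F^1=MA$.

We claim that for all $i$ and $m$, the map $\pi_iF^n\to\pi_iF^m$ is zero for $n$ large. Choose $a\geq0$ such that $A$ and its dual are $(-a)$-effective. Then $F^n\to A$ factors through $f_{n-a}A$. Similarly $A^\vee\otimes f_{m+a}A\to\unit$ factors through $f_m\unit$, which gives a map $f_{m+a}A\to F^m$ over $A$. For $n\geq m+2a$ we obtain a composite
\[
F^n\longrightarrow f_{n-a}A\longrightarrow f_{m+a}A\longrightarrow F^m
\]
over $A$. Since $A^\vee\otimes F^n$ is $m$-effective, there is only one map $F^n\to F^m$ over $A$ up to homotopy. So the composite is the transition map, and the claim follows from Theorem \ref{thm-levine}.

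Now let $\epsilon\in\Idem(MA)$, and consider the multiplicative spectral sequence of the filtration. If $\epsilon$ survives to the $j$-th page, then
\[
d_j\epsilon=d_j(\epsilon^2)=2\epsilon\,d_j\epsilon .
\]
As $(1-2\epsilon)^2=1$, this gives $d_j\epsilon=0$. So $\epsilon$ is a permanent cycle. This means that its boundary in $\pi_{-1}F^1$ lifts to $\pi_{-1}F^n$ for every $n$. By the claim the boundary vanishes, and so $\epsilon$ lies in the image of $\pi_0A$.

The kernel of $\pi_0A\to\pi_0MA$ is the image of $\pi_0F^1$. Its $n$-th power lies in the image of $\pi_0F^n$, so it is nilpotent by the claim. Hence $\epsilon$ lifts to an idempotent.
\end{proof}

\begin{Prop}\label{prop-idempotents}
For $A\in\NSep(k)$, the maps
\[
\Idem(A)\longrightarrow\Idem(MA)\longrightarrow\Idem(\MQ A)
\]
are bijective.
\end{Prop}

\begin{proof}
By Corollary \ref{cor-reduced} and Lemma \ref{lem-injective}, it remains to show that the first map is surjective. Let $\epsilon\in\Idem(MA)$. By Lemma \ref{lem-surjective} it lifts over $\bar k$. So there are a finite Galois extension $K/k$ and an element $\tilde\epsilon\in\Idem(A_K)$ with image $\epsilon_K$.

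A normed structure on $A$ gives a multiplicative map
\[
\nu\colon\pi_0A_K\to\pi_0A,\qquad \nu(y)=\mu_f\circ f_\otimes(y),
\]
where $f\colon\operatorname{Spec}K\to\operatorname{Spec}k$. By base change it satisfies $\nu(y)_K=\prod_{g\in\Gal(K/k)}gy$. Thus $\nu(\tilde\epsilon)$ is an idempotent, and its image in $\pi_0(MA_K)$ is $\prod_gg\epsilon_K=\epsilon_K$.

The kernel of $\pi_0(MA)\to\pi_0(MA_K)$ is torsion, so it vanishes by Corollary \ref{cor-reduced}(a). Hence $\nu(\tilde\epsilon)$ lifts $\epsilon$.
\end{proof}

\section{The classification result}

We can now prove our main result.

\begin{Thm}\label{thm-ff}
The functor $\MQ\colon\NSep(k)\to\CAlg^{\sep}(\DM(k;\Q)^\omega)$ is fully faithful.
\end{Thm}

\begin{proof}
The class $\NSep(k)$ is closed under tensor products. So the claim follows from Proposition \ref{prop-idempotents} and Corollary \ref{cor-ff}.
\end{proof}

Recall that an object of $\DM(k;\Q)^\omega$ is an \emph{Artin motive} if it becomes a finite direct sum of copies of $\unit$ over $\bar k$.

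\begin{Lem}\label{lem-betti}
Let $A\in\CAlg^{\sep}(\SH(k)^\omega)$. If the motive $\MQ A$ is a finite direct sum of copies of $\unit$, then $\MQ A$ is split as an algebra.
\end{Lem}

\begin{proof}
We may assume that $k$ is finitely generated, and choose an embedding into $\bbC$. The Betti realization of $A$ is $\mathbb S^S$ for a finite set $S$, by Theorem \ref{thm-sphere}. Realization gives a ring map $\pi_0(\MQ A)\to\Q^S$. It is bijective, since this holds for any finite sum of copies of the unit. The primitive idempotents then define an equivalence $\unit^S\to\MQ A$.
\end{proof}

\begin{Thm}\label{thm-standard}
The functor $\unit^{(-)}\colon\FEt_k^{\op}\to\CAlg^{\sep}(\SH(k)^\omega)$ is fully faithful. Its essential image consists of the algebras which admit norms and whose rational motive is an Artin motive.
\end{Thm}

\begin{proof}
Standard algebras have both properties. By Galois descent in $\DM(-;\Q)$, the algebra maps $\MQ\unit^X\to\MQ\unit^Y$ are the Galois-equivariant maps $Y(\bar k)\to X(\bar k)$. So full faithfulness follows from Theorem \ref{thm-ff}.

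Conversely, let $A\in\NSep(k)$ be such that $\MQ A$ is an Artin motive. By Lemma \ref{lem-betti} there is a finite Galois extension $K/k$ over which $\MQ A$ is split. The group $\Gal(K/k)$ acts on the set $S$ of primitive idempotents of $\pi_0(\MQ A_K)$. Let $X$ be the finite \'etale $k$-scheme corresponding to $S$.

There is a unique algebra equivalence $(\MQ\unit^X)_K\to\MQ A_K$ which is the identity on $S$. By uniqueness it is Galois-invariant. It therefore descends to an equivalence of algebras $\MQ\unit^X\simeq\MQ A$. By Theorem \ref{thm-ff} we get $\unit^X\simeq A$.
\end{proof}

It remains to decide when the rational motive is an Artin motive. We will use finite-dimensional motives in the sense of Kimura and O'Sullivan. They are closed under sums, summands, duals and tensor products, and they include the motives of curves and abelian varieties. Every numerically trivial endomorphism of such a motive is nilpotent, see \cite[Proposition 7.5]{Kim05} and \cite[Proposition 9.1.14]{AK02}.

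\begin{Rem}\label{rem-weights}
The categories $\DM(k)^\omega$ and $\DM(k;\Q)^\omega$ carry bounded weight structures whose hearts are the integral and the rational Chow motives \cite[Section 6]{Bon10}. Let $\cat A$ be a full subcategory of Chow motives which contains $\unit$ and is closed under sums, summands and tensor products. Then the weight structure restricts to $\thick(\cat A)$, with heart $\cat A$ \cite[Theorem 4.3.2, Proposition 5.2.2]{Bon10}.

The weight complex is an exact symmetric monoidal functor of $\infty$-categories $\thick(\cat A)\to K^b(\cat A)$ which is the identity on the heart \cite{Sos19,Aok20}. An object lies in $\cat A$ if its weight complex is homotopy equivalent to a complex concentrated in degree zero \cite[Theorem 3.3.1]{Bon10}.
\end{Rem}

\begin{Lem}\label{lem-pure}
Let $\cat A$ be as in Remark \ref{rem-weights}, and suppose that it consists of finite-dimensional rational Chow motives. Then every separable commutative algebra $B$ in $\thick(\cat A)$ lies in $\cat A$.
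\end{Lem}

\begin{proof}
The category of numerical motives is semisimple abelian \cite{Jan92}. So the weight complex of $B$, taken modulo numerical equivalence, is a separable commutative algebra $\bar B$ in bounded graded numerical motives.

Suppose that $\bar B$ is not concentrated in degree zero. Then its top degree is positive or its bottom degree is negative. The corresponding component generates a nonzero ideal $I$ with $I^2=0$. The inclusion of $I$ splits as a map of graded motives, and hence as a map of $\bar B$-modules by separability. So $I$ is generated by an idempotent, which is a contradiction.

The weight complex of $B$ is therefore numerically exact outside degree zero. If its last term is in positive degree, then the last differential is a split epimorphism modulo numerical equivalence. By nilpotence it is a split epimorphism in $\cat A$, and we can cancel the last term. We argue dually with the first term. After finitely many steps the complex is concentrated in degree zero.
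\end{proof}

\begin{Def}
Let $\cat V$ be a class of smooth projective complex varieties which contains the point and is closed under products. Let $\cat A_{\cat V}$ be the category of summands of finite sums of Tate twists of their rational Chow motives. An object of $\DM(\bbC;\Q)$ is \emph{built from} $\cat V$ if it lies in $\thick(\cat A_{\cat V})$.
\end{Def}

\begin{Thm}\label{thm-classification}
Let $k\subseteq\bbC$. Suppose that the members of $\cat V$ satisfy the rational Hodge conjecture and have finite-dimensional rational motives. Then $\unit^{(-)}$ is an equivalence
\[
\FEt_k^{\op}\xrightarrow{\ \sim\ }\{A\in\NSep(k)\mid \MQ A_{\bbC}\text{ is built from }\cat V\}.
\]
\end{Thm}

\begin{proof}
Let $A$ be in the target and put $B=\MQ A_{\bbC}$. By Lemma \ref{lem-pure} we have $B\in\cat A_{\cat V}$. By Theorem \ref{thm-sphere}, the Betti realization of $B$ is the ring $\Q^S$ in degree zero, for a finite set $S$.

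The multiplication of this ring is a morphism of Hodge structures. So the connected group $\bbC^\times$ acts on $\mathbb R^S$ by algebra automorphisms, and hence trivially. Thus $\Q^S$ consists of Hodge classes. By assumption there is a map of motives $\alpha\colon\unit^{\oplus S}\to B$ which is an isomorphism on realizations.

Since $B$ is self-dual, we also have $\alpha^\vee\colon B\to\unit^{\oplus S}$, and $\alpha^\vee\alpha$ is an invertible matrix. Hence $B\simeq\unit^{\oplus S}\oplus B'$, where $B'$ has zero realization. As $B'$ is finite-dimensional, it vanishes.

The equivalence $B\simeq\unit^{\oplus S}$ is defined over a smooth $\bar k$-subalgebra of $\bbC$. Restricting to a closed point shows that $\MQ A$ is an Artin motive. We conclude by Theorem \ref{thm-standard}.
\end{proof}

\begin{Exa}
The hypotheses of Theorem \ref{thm-classification} hold in the following cases.
\begin{itemize}
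\item[(a)] $\cat V$ consists of the point. The compact spectra whose rational motive is built from $\cat V$ form a thick tensor subcategory. It contains all cellular ones, all torsion ones, and the suspension spectra of all projective homogeneous varieties.
\item[(b)] $\cat V$ consists of the products of elliptic curves, see \cite[Section 3]{Gor99}.
\item[(c)] $\cat V$ consists of the CM abelian varieties, by the recent theorem of \cite{OAI26}.
\end{itemize}
\end{Exa}

\begin{Cor}
Assume that every smooth projective complex variety satisfies the rational Hodge conjecture and has a finite-dimensional rational motive. Then $\FEt_k^{\op}\simeq\NSep(k)$ for every field $k$ of characteristic zero.
\end{Cor}

\begin{proof}
Let $A\in\NSep(k)$. As a separable algebra, $A$ descends to a finitely generated subfield of $k$, which we embed into $\bbC$. The proof of Theorem \ref{thm-classification} shows, without using norms, that the rational motive of this model is an Artin motive. So $\MQ A$ is an Artin motive, and Theorem \ref{thm-standard} applies.
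\end{proof}

\section{Galois extensions of the motivic sphere}

In this section we show that for Galois extensions an Euler characteristic count can replace the Hodge conjecture.

Let $G$ be a finite group. Following \cite{Rog08,Mat16}, a \emph{faithful $G$-Galois extension} of the motivic sphere is an algebra $A\in\CAlg(\SH(k)^\omega)$ with a $G$-action such that $A\otimes-$ is conservative and the canonical map $A\otimes A\to\prod_GA$ is an equivalence. Such an algebra is separable.

\begin{Cons}
For an integral Chow motive $Y$, let $\Num(Y)$ be the quotient of $[\unit,Y]$ by the left kernel of the composition pairing
\[
[\unit,Y]\times[Y,\unit]\to\Z .
\]
It is a summand of a finite sum of groups of cycles modulo numerical equivalence. So it is a finitely generated free abelian group \cite[Example 19.1.4]{Ful98}. Applying $\Num$ termwise to the weight complex gives an exact functor
\[
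\Gamma\colon\DM(k)^\omega\to\Perf(\Z).
\]
In the same way we get $\Gamma_\Q\colon\DM(k;\Q)^\omega\to\Perf(\Q)$, and there is a natural equivalence $\Gamma(MY)\otimes\Q\simeq\Gamma_\Q(\MQ Y)$.
\end{Cons}

\begin{Prop}\label{prop-euler}
Let $A$ be a faithful $G$-Galois extension of the motivic sphere. Then the Euler characteristic of $\Gamma_\Q(\MQ A)$ is $|G|$.
\end{Prop}

\begin{proof}
For a compact spectrum $Y$, the group $G$ acts on $P(Y)=\Gamma(M(A\otimes Y))$ through $A$. The objects $Y$ for which $P(Y)$ is a perfect complex of $\Z G$-modules form a thick subcategory. It contains $A\otimes Y$ for every compact $Y$, because $A\otimes A$ is coinduced from the trivial group.

As $A$ is dualizable and faithful and $\unit$ is compact, $A$ is descendable \cite[Theorem 3.38]{Mat16}. This means that $I^{\otimes n}\to\unit$ is null for some $n$, where $I$ is the fibre of $\unit\to A$. So $\unit$ lies in the thick subcategory generated by the objects $A\otimes I^{\otimes j}$. We conclude that $P=P(\unit)$ is perfect over $\Z G$.

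By a theorem of Swan \cite{Swa60}, the rationalization of a finitely generated projective $\Z G$-module is free over $\Q G$. Hence
\[
\chi(P\otimes\Q)=|G|\cdot\chi\big((P\otimes\Q)^G\big).
\]
Rationally, the invariants are the image of the averaging idempotent. So $(P\otimes\Q)^G\simeq\Gamma_\Q((\MQ A)^G)$. The unit map $\unit\to(\MQ A)^G$ becomes an equivalence after tensoring with $A$, so it is an equivalence. Therefore $\chi((P\otimes\Q)^G)=1$.
\end{proof}

\begin{Thm}\label{thm-galois}
Let $A$ be a faithful $G$-Galois extension of the motivic sphere over $k$, and suppose that $\MQ A$ is a Chow motive. Then:
\begin{itemize}
\item[(a)] the algebra $\MQ A$ is split;
\item[(b)] the algebra $A$ is split if and only if it admits norms.
\end{itemize}
The hypothesis holds whenever $\MQ A$ lies in the thick subcategory generated by the finite-dimensional Chow motives.
\end{Thm}

\begin{proof}
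The last sentence is Lemma \ref{lem-pure}. Put $B=\MQ A$ and $n=|G|$. By Proposition \ref{prop-euler}, the pairing $[\unit,B]\times[B,\unit]\to\Q$ has rank $n$. So there is a split monomorphism $\alpha\colon\unit^{\oplus n}\to B$.

The map $B\otimes\alpha$ is a split monomorphism between free $B$-modules of rank $n$. It is given by a left invertible square matrix over the commutative ring $\pi_0B$, so it is an equivalence. By faithfulness $\alpha$ is an equivalence. Now (a) follows from Lemma \ref{lem-betti}.

Split algebras admit norms. Conversely, if $A$ admits norms, then the splitting in (a) lifts to $A$ by Theorem \ref{thm-ff}.
\end{proof}

\section{Further considerations}

The classification for $p$-groups in \cite{NPR24} is obtained by gluing, starting from the fact that the geometric fixed points of the sphere are separably closed. The motivic counterparts of geometric fixed points are Vishik's isotropic realizations, whose pure parts are numerical motives with finite coefficients \cite{Vis24}. We finish with an example showing that these categories need not be separably closed, even over $\bbC$. This is why our argument has to be global.

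\begin{Exa}
We work with Chow motives over $\bbC$ with coefficients in $\F_3$. Let $E$ be an elliptic curve without complex multiplication, put $V=h^1(E)$, and let $\mathbb L$ be the Lefschetz motive. Since $\dim V=-2=1$ is invertible, the duality pairing splits, and we have $V\otimes V\cong\mathbb L\oplus W$.

The cohomology of $W$ is $\operatorname{Sym}^2H^1(E;\F_3)$. This is the Steinberg representation of $\mathrm{SL}_2(\F_3)$, which is absolutely irreducible of dimension $3$. The Hodge group of $E$ is $\mathrm{SL}_2$, so the algebraic classes on powers of $E$ are invariant under $\mathrm{SL}_2(\Z)$. Hence every endomorphism of $W$ acts on cohomology by a scalar, and has trace zero. So $W$ vanishes modulo numerical equivalence.

In numerical motives, $V$ is therefore invertible with $V^{\otimes2}\cong\mathbb L$. Its symmetry is $\dim V=1$. Let $E'$ be a second such curve, not isogenous to $E$, and put
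\[
D=h^1(E)\otimes h^1(E')\otimes\mathbb L^{-1}.
\]
Then $D$ is invertible with trivial symmetry, and $D^{\otimes2}\cong\unit$. So $\unit\oplus D$ is a faithful $\Z/2$-Galois extension of the unit. It is not split, because $[\unit,D]$ is a quotient of $\operatorname{Hom}(E,E')=0$.
\end{Exa}

\end{document}
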